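\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathsf t}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Singular potentials without lateral data]{Determination of singular time-dependent potentials for wave equations without lateral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

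\begin{abstract}
We consider the equation $\pd_t^2u-\Delta_xu+q(t,x)u=0$ in $(0,T)\times\Omega$, with homogeneous Dirichlet condition and an unbounded potential $q$. We ask whether $q$ is determined by the map from initial states to final states, when nothing is sent or measured on the lateral boundary. If $T$ is smaller than the intrinsic diameter of $\Omega$, we prove that every potential which is analytic in time near almost every instant is determined among all singular potentials, and that the potentials so determined form a dense $G_\delta$ set. The domain is arbitrary. The bound on $T$ is sharp on intervals and on spheres and hemispheres of odd dimension. For every $T$, the same conclusions hold on Lipschitz domains if the Neumann trace is also known on an arbitrarily small open part of the boundary. In a Euclidean domain, at distance greater than $T$ from the boundary, all singular potentials are determined without lateral data.
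\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega$ be a bounded connected open subset of $M=\R^n$, $n\geq1$. More generally, $\Omega$ may be a relatively compact connected open subset of a smooth $n$-dimensional Riemannian manifold $M$ without boundary, and $\Omega=M$ is allowed when $M$ is compact. No regularity of $\pd\Omega$ is assumed unless it is stated. We write $d(x,y)$ for the infimum of the lengths of the curves joining $x$ to $y$ inside $\Omega$, and
\[\Diam(\Omega)=\sup_{x,y\in\Omega}d(x,y)\in(0,+\infty].\]
Let $0<T<\infty$, $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\pd\Omega$ and $\Box=\pd_t^2-\Delta_x$. We fix $p$ with $\max(n,2)<p<\infty$ and use the spaces of complex valued functions
\[\cP=L^2(0,T;L^p(\Omega)),\qquad \cE=H^1_0(\Omega)\times L^2(\Omega).\]
For $q\in\cP$ and $\Phi\in\cE$, let $u$ be the finite energy solution of
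\begin{equation}\label{wave}
\Box u+qu=0\ \text{ in }Q,\qquad u_{|\Sigma}=0,\qquad (u,\pd_tu)_{|t=0}=\Phi .
\end{equation}
We call $(u(t),\pd_tu(t))$ the state of $u$ at time $t$. Our problem is to determine $q$ from the initial-to-final state map
\[\cU_q:\cE\to\cE,\qquad \cU_q\Phi=(u,\pd_tu)_{|t=T}.\]

\subsection{Obstruction to uniqueness and sets of data}\label{obs}
Since waves travel at finite speed, data on $\Sigma$ alone cannot determine $q$ near the bottom and the top of $Q$, see \cite{Ki}. The map $\cU_q$ uses the bottom and the top only. It meets a different obstruction when $T$ is large.

Consider one of the following three cases, in each of which $D=\Diam(\Omega)$:
\begin{itemize}
\item $\Omega=(0,D)$, $c=0$ and $Rx=D-x$;
\item $\Omega=\mathbb S^n$ with $n\geq3$ odd, $D=\pi$, $c=(n-1)^2/4$ and $Rx=-x$;
\item $\Omega=\mathbb S^n\cap\{x_{n+1}>0\}$ with the same $n,D,c$, and $R(x',x_{n+1})=(-x',x_{n+1})$.
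\end{itemize}
The eigenvalues of $\sqrt{-\Delta_x+c}$ are $k\pi/D$ in the first case. In the other two they are $k+\frac{n-1}2$, where $k$ is the degree of the spherical harmonic. It follows that there is a sign $\kappa$ such that every Dirichlet solution of $\Box u+cu=0$ satisfies $u(t+D,x)=\kappa u(t,Rx)$. Let $T>D$, $0<\eps<\min(D,T-D)$ and $0\neq V\in L^\infty(\Omega)$, and set
\begin{equation}\label{ce}
q_1(t,x)=c+\mathbf 1_{(0,\eps)}(t)V(x),\qquad q_2(t,x)=c+\mathbf 1_{(D,D+\eps)}(t)V(Rx).
\end{equation}
Two corresponding solutions with the same initial state satisfy $u_2(t+D,x)=\kappa u_1(t,Rx)$ for $0\leq t\leq\eps$. As $q_1=c$ for $t>\eps$, their states agree at time $D+\eps$, and hence at time $T$. Thus $\cU_{q_1}=\cU_{q_2}$ although $q_1\neq q_2$.

For large $T$ we therefore add a measurement on a nonempty open subset $\Gamma$ of $\pd\Omega$, and consider
\[C_q(\Gamma)=\{(\Phi,\ \cU_q\Phi,\ \pd_\nu u_{|(0,T)\times\Gamma}):\ \Phi\in\cE,\ u\text{ solves \eqref{wave}}\}.\]
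The normal derivative $\pd_\nu u$ is defined in Section 2.

\subsection{Physical and mathematical motivations}
The map $\cU_q$ describes an experiment in a closed cavity whose walls cannot be reached: a wave is prepared, and it is recorded once at a later time. The question is whether a transient change of the medium, possibly very rough, can go unnoticed in all such experiments.

Two aims run through the work on time-dependent coefficients. The first is to find how much of $\pd Q$ has to be observed. The second is to allow unbounded coefficients, because these arise when a nonlinear wave equation is linearized at a finite energy solution. Both are pursued by Hu and Kian \cite{HK}, whose paper is the starting point of the present one.

\subsection{Known results}
Time-independent potentials are determined by lateral data, by the work of Rakesh and Symes \cite{RS} and by the boundary control method of Belishev \cite{Be}. For time-dependent potentials, uniqueness was proved by Stefanov \cite{St} from scattering data and by Isakov \cite{I} from the Cauchy data on all of $\pd Q$. Kian \cite{Ki} reduced the lateral inputs and the lateral observations to roughly one half of $\Sigma$ each. Hu and Kian \cite{HK} treated unbounded potentials, in classes contained in $\cP$ for a suitable $p$. They use Dirichlet inputs on all of $\Sigma$, and Neumann observations on at least a neighborhood of an illuminated face. Results on manifolds, under geometric hypotheses, are given in \cite{FIKO,KO,LSY,ZDJ}. For Lorentzian backgrounds see \cite{AFO,FO,ORS2}.

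Eskin \cite{Es} allows an arbitrary open part of the boundary, but both operators under comparison must be analytic in time. The reason is the use of Tataru's unique continuation theorem \cite{T1}, which fails for smooth time-dependent potentials \cite{AB}. Oksanen, Rakesh and Salo \cite{ORS1} compare the Minkowski metric with an arbitrary globally hyperbolic one, using data on the whole lateral boundary. Our hypotheses are asymmetric in the same way.

The initial-to-final state problem was introduced by Caro and Ruiz \cite{CR} for the Schr\"odinger equation in $\R^n$, see also \cite{CCPZ}. There the waves escape to infinity. We know of no earlier result for the wave equation in a bounded domain which uses no lateral data.

\subsection{Main results}
Potentials are extended by zero to $\R\times M$. We say that $s\in\R$ is a \emph{regular time} for $q\in\cP$ if there are $\delta>0$ and $a_k\in L^\infty(\Omega)$ such that
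\[\sum_{k\geq0}\norm{a_k}_{L^\infty(\Omega)}\delta^k<\infty,\qquad q(t,\cdot)=\sum_{k\geq0}(t-s)^ka_k\quad\text{for a.e. }t\in(s-\delta,s+\delta).\]
The regular times form an open set. Let $\cA$ be the set of $q\in\cP$ for which almost every time is regular.

The class $\cA$ contains all bounded time-independent potentials and all step functions of $t$ with values in $L^\infty(\Omega)$. In particular it is dense in $\cP$. It also contains unbounded potentials, such as $(|t-t_0|^2+|x-x_0|^2)^{-\alpha/2}$ for $0<\alpha<\frac12+\frac np$. Our main result is the following.

\begin{Thm}\label{thm1}
Let $T<\Diam(\Omega)$, $q_1\in\cP$ and $q_2\in\cA$. If $\cU_{q_1}=\cU_{q_2}$, then $q_1=q_2$.
\end{Thm}

Both potentials in \eqref{ce} belong to $\cA$, so the constant $\Diam(\Omega)$ cannot be increased on those domains. For larger $T$, one observation patch restores uniqueness.

\begin{Thm}\label{thm2}
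Let $\pd\Omega$ be Lipschitz, let $\Gamma$ be a nonempty open subset of $\pd\Omega$, and let $T>0$, $q_1\in\cP$, $q_2\in\cA$. If $C_{q_1}(\Gamma)=C_{q_2}(\Gamma)$, then $q_1=q_2$.
\end{Thm}

Because $q_1$ is unrestricted in these statements, they imply global uniqueness for generic singular potentials.

\begin{Thm}\label{thm3}
If $T<\Diam(\Omega)$, the set of $q\in\cP$ such that $\cU_{q'}\neq\cU_q$ for all $q'\in\cP\setminus\{q\}$ is a dense $G_\delta$ subset of $\cP$. For $\Omega$ and $\Gamma$ as in Theorem \ref{thm2}, the same holds for every $T$ with $C_q(\Gamma)$ in place of $\cU_q$.
\end{Thm}

Note that a generic element of $\cP$ is unbounded on every open subset of $Q$. Away from the boundary of a Euclidean domain, no potential has to be excluded.

\begin{Thm}\label{thm4}
Let $\Omega\subset\R^n$ and $q_1,q_2\in\cP$. If $\cU_{q_1}=\cU_{q_2}$, then $q_1=q_2$ in $(0,T)\times\{x\in\Omega:\dist(x,\pd\Omega)>T\}$.
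\end{Thm}

These theorems contain no smallness assumption and no condition on light rays. In Theorem \ref{thm2}, parts of $\Omega$ may be reached by no ray issued from $\Gamma$.

The results have two limitations. For $n\geq2$ we do not know whether the condition $q_2\in\cA$ can be removed from Theorems \ref{thm1} and \ref{thm2}. For $n=1$ it can, see Remark \ref{r1}. We also do not know whether a restriction on $T$ is necessary in Theorem \ref{thm1} for Euclidean domains of dimension $n\geq2$. The theorems of \cite{HK} hold for all pairs in their classes and omit some traces at $t=0$ or $t=T$, so they are not contained in ours.

The proofs use neither geometric optics nor ray transforms. We study the operator $W(t)$ that sends the state at time $t$ of a solution for $q_1$ to that of the solution for $q_2$ with the same initial state. Finite speed of propagation for $q_1$ and unique continuation for $q_2$ show that $W(t)$ is triangular with respect to the distance from a point. Since $W(t)-I$ is compact, triangularity passes to inverses, and this replaces unique continuation for $q_1$. Since $W(t)$ is also symplectic, it must be the identity. When $T<\Diam(\Omega)$, the initial and final states supply the timelike segment from which the unique continuation starts.

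Several ingredients come from earlier work. Triangular operators are basic in Gelfand--Levitan theory and in the boundary control method, see \cite{BV}. Lemma \ref{l2} is a classical fact on Volterra operators, see \cite{Ri}. The treatment of non-regular times in Proposition \ref{p2} is related to unique continuation across corners \cite{IK,Le}. The use of the exterior of a double cone in Theorem \ref{thm4} follows an idea of Alexakis, Feizmohammadi and Oksanen \cite{AFO}, with a weight as in \cite{IK}.

\subsection{Outline}
Section 2 collects the facts we need on the direct problem. Section 3 contains the unique continuation result, the triangularity argument and the proof of Theorem \ref{thm1}. Theorems \ref{thm2}, \ref{thm3} and \ref{thm4} are proved in Sections 4, 5 and 6.

\section{Preliminary results}

Put $p^*=2p/(p-2)$ and $\theta=n/p<1$. The embedding $H^1_0(\Omega)\subset L^{p^*}(\Omega)$ is compact. The H\"older and Gagliardo--Nirenberg inequalities give
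\begin{equation}\label{GN}
\norm{af}_{L^2}\leq\norm a_{L^p}\norm f_{L^{p^*}},\qquad \norm f_{L^{p^*}}\leq C\norm f_{L^2}^{1-\theta}\norm f_{H^1}^{\theta},\qquad f\in H^1_0(\Omega).
\end{equation}
A \emph{solution for $q$} is a function $u\in\mathcal C(\R;H^1_0(\Omega))\cap\mathcal C^1(\R;L^2(\Omega))$ with $\Box u+qu=0$ in $\R\times\Omega$. On $\cE$ we use the bilinear form
\[\sigma((f,g),(f',g'))=\int_\Omega(fg'-gf')\,dx.\]

\begin{prop}\label{p1}
Let $q\in\cP$. For $s\in\R$ and $\Phi\in\cE$ there is a unique solution $u$ for $q$ with state $\Phi$ at time $s$. Denote its state at time $t$ by $U_q(t,s)\Phi$. For $t,s$ in a bounded interval, the norm of $U_q(t,s)$ is bounded in terms of $\norm q_{\cP}$. Moreover:
\begin{enumerate}
\item[(i)] $U_q(t,s)-U_0(t,s)$ is compact on $\cE$.
\item[(ii)] $U_q(t,s)$ preserves $\sigma$.
\item[(iii)] Let $\rho:\Omega\to\R$ be locally Lipschitz with $|\nabla\rho|\leq1$ a.e. If $\Phi$ vanishes on $\{\rho<r\}$, then $u$ vanishes on $\{\rho(x)+|t-s|<r\}$.
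\item[(iv)] Let $q_k\rightharpoonup q$ weakly in $\cP$, and let $u_k$, $u$ be the solutions for $q_k$, $q$ with state $\Phi$ at time $0$. Then $u_k\rightharpoonup u$ in $H^1(Q)$, $q_ku_k\rightharpoonup qu$ in $L^2(Q)$, and $\cU_{q_k}\Phi\rightharpoonup\cU_q\Phi$ in $\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
The problem is equivalent to the Duhamel equation
\begin{equation}\label{duh}
(u(t),\pd_tu(t))=U_0(t,s)\Phi-\int_s^tU_0(t,\tau)\,(0,q(\tau)u(\tau))\,d\tau .
\end{equation}
We solve it by iteration. By \eqref{GN}, on a bounded interval the $k$-th term of the resulting series is bounded by $C^{k+1}\norm q_{L^1(0,T;L^p)}^k\norm\Phi_\cE/k!$. This gives existence and the bound, and Gronwall's lemma gives uniqueness.

(i) Let $\Phi_k\rightharpoonup0$, with corresponding solutions $u_k$. For each $\tau$ we have $u_k(\tau)\rightharpoonup0$ in $H^1_0$, hence $u_k(\tau)\to0$ in $L^{p^*}$. The integral in \eqref{duh} then tends to zero in norm by dominated convergence.

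(ii) For two solutions $u,v$, the function $\int_\Omega(u\pd_tv-v\pd_tu)\,dx$ is absolutely continuous. Its derivative is $\langle\Delta v-qv,u\rangle-\langle\Delta u-qu,v\rangle=0$.

(iii) By induction on the terms of the series, it suffices to treat a Dirichlet solution of $\Box u=F$, where $F\in L^1_{loc}(\R;L^2)$ vanishes on the set in question. By symmetry we take $t\geq s$. Let $\chi\geq0$ be smooth, nonincreasing, constant near $-\infty$, and positive exactly on $(-\infty,r)$. Set
\[e=|\pd_tu|^2+|\nabla u|^2+|u|^2,\qquad E(t)=\int_\Omega\chi(\rho+t-s)\,e\,dx.\]
Approximation by finite sums of Dirichlet eigenfunctions justifies the identity
\[E'=\int_\Omega\chi'\,\big(e-2\,\mathrm{Re}\,(\overline{\pd_tu}\,\nabla\rho\cdot\nabla u)\big)\,dx+2\,\mathrm{Re}\int_\Omega\chi\,(F+u)\,\overline{\pd_tu}\,dx .\]
As $\chi'\leq0$ and $\chi F=0$, we get $E'\leq E$. Since $E(s)=0$, $E$ vanishes.

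(iv) The $u_k$ are bounded in $\mathcal C([0,T];H^1_0)\cap\mathcal C^1([0,T];L^2)$. By the Arzel\`a--Ascoli theorem and \eqref{GN}, every subsequence has a further subsequence converging in $\mathcal C([0,T];L^{p^*})$ to some $v$. Along it, $q_ku_k=q_k(u_k-v)+q_kv\rightharpoonup qv$ in $L^2(Q)$. Passing to the weak limit in \eqref{duh} gives $v=u$ and the three assertions.
\end{proof}

For $q_1,q_2\in\cP$ we define
\begin{equation}\label{W}
W(t)=U_{q_2}(t,0)\,U_{q_1}(0,t).
\end{equation}
By Proposition \ref{p1}, $W(t)$ preserves $\sigma$ and $W(t)-I$ is compact. We call $(u_1,u_2)$ a \emph{matched pair} if $u_j$ is a solution for $q_j$ and the two have the same state at time $0$. Then $W(t)$ maps the state of $u_1$ at time $t$ to that of $u_2$. If $\cU_{q_1}=\cU_{q_2}$, every matched pair satisfies
\begin{equation}\label{out}
(u_1,\pd_tu_1)(t)=(u_2,\pd_tu_2)(t)\qquad\text{for }t\leq0\text{ and for }t\geq T.
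\end{equation}

Let $x_0\in\Omega$ and $\rho=d(\cdot,x_0)$. This function is locally Lipschitz with constant $1$. For $x\neq x_0$, its minimum over a small sphere of center $x$ and radius $\eps$ is $\rho(x)-\eps$. Hence $|\nabla\rho|=1$ a.e. The gradient of a Lipschitz function vanishes a.e. on each level set, so \emph{the level sets of $\rho$ have measure zero}. If $\pd\Omega$ is Lipschitz, then $d$ extends continuously to $\overline\Omega$, and the same facts hold for $x_0\in\pd\Omega$.

Finally, let $u$ be a solution for $q$ and let $\tilde u$ be its extension by zero to $\R\times M$. The distribution $(\Box+q)\tilde u$ is supported in $\R\times\pd\Omega$ and is given by
\begin{equation}\label{neu}
\langle(\Box+q)\tilde u,\varphi\rangle=\int_{\R\times\Omega}(-\pd_tu\,\pd_t\varphi+\nabla u\cdot\nabla\varphi+qu\varphi)\,dx\,dt .
\end{equation}
When $u$ and $\pd\Omega$ are smooth, this is the integral of $\varphi\,\pd_\nu u$ over $\R\times\pd\Omega$. As usual, we take \eqref{neu} as the definition of $\pd_\nu u$. Its restriction to $(0,T)\times\Gamma$ is obtained by using the test functions whose support meets $\R\times\pd\Omega$ only in that set.

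\section{Proof of Theorem \ref{thm1}}

\subsection{Unique continuation for singular potentials}
In this subsection $\Omega'\subset M$ is open and connected, $q\in\cP$, and
\begin{equation}\label{loc}
u\in\mathcal C((a,b);H^1(\Omega'))\cap\mathcal C^1((a,b);L^2(\Omega')),\qquad \Box u+qu=0\ \text{ in }(a,b)\times\Omega'.
\end{equation}
No boundary condition is used.

\begin{lem}\label{l1}
Let $z_0=(t_0,x_0)\in(a,b)\times\Omega'$. Let $\phi$ be real valued and smooth near $z_0$, with $|\pd_t\phi(z_0)|<|\nabla_x\phi(z_0)|$. Assume that, near $z_0$, $u$ vanishes on $\{\phi>\phi(z_0)\}$. Then $z_0\notin\supp u$ in each of the following cases:
\begin{enumerate}
\item[(a)] $t_0$ is a regular time for $q$.
\item[(b)] For every unit speed geodesic $\gamma$ with $\gamma(t_0)=x_0$, the function $h(t)=\phi(t,\gamma(t))$ satisfies $h'(t_0)\neq0$ or $h''(t_0)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
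Case (a) is the theorem of Tataru \cite{T1,T2}, Robbiano and Zuily \cite{RZ} and H\"ormander \cite{Ho2}: $H^1$ solutions have unique continuation across non-characteristic hypersurfaces when the potential is bounded and analytic in time. See also \cite{LL} for the treatment of such lower order terms.

In case (b) the level set of $\phi$ is strongly pseudoconvex at $z_0$. For bounded $q$ the result is H\"ormander's theorem, and we check that its proof admits $q\in\cP$. By \cite[Sections 28.2 and 28.3]{Ho1}, there are an arbitrarily small neighborhood $O$ of $z_0$ and a real function $\beta\in\mathcal C^\infty(\overline O)$ with the following properties. First, $\beta(z_0)=0$, and $\beta<0$ at every other point of $O\cap\{\phi\leq\phi(z_0)\}$. Second, for large $\lambda$,
\begin{equation}\label{carl}
\lambda^{\frac12}\norm{\nabla_{t,x}v}_{L^2}+\lambda^{\frac32}\norm v_{L^2}\leq CN,\qquad v=e^{\lambda\beta}w,\quad N=\|e^{\lambda\beta}\Box w\|_{L^2},
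\end{equation}
for all $w\in\mathcal C_0^\infty(O)$. By Friedrichs' lemma, \eqref{carl} extends to all $w\in H^1$ with compact support in $O$ and $\Box w\in L^2$.

Take $w=\chi u$, where $\chi\in\mathcal C_0^\infty(O)$ equals $1$ near $z_0$. From \eqref{carl},
\[\norm{\Box v}_{L^2}\leq N+C\lambda\norm{\nabla_{t,x}v}_{L^2}+C\lambda^2\norm v_{L^2}\leq C\lambda^{\frac12}N.\]
The energy identity and \eqref{carl} now give
\begin{align*}
\sup_t\norm{\nabla_xv(t)}_{L^2}^2&\leq2\norm{\Box v}_{L^2}\norm{\pd_tv}_{L^2}\leq CN^2,\\
\sup_t\norm{v(t)}^2_{L^2}&\leq2\norm v_{L^2}\norm{\pd_tv}_{L^2}\leq C\lambda^{-2}N^2.
\end{align*}
By \eqref{GN}, applied in a small ball, $\norm{qv}_{L^2}\leq C\norm q_\cP\lambda^{\theta-1}N$. Since
\[N\leq\norm{qv}_{L^2}+\|e^{\lambda\beta}[\Box,\chi]u\|_{L^2},\]
the first term on the right can be absorbed for large $\lambda$. On the support of $[\Box,\chi]u$ we have $\beta\leq-c$ for some $c>0$. Hence $\|e^{\lambda\beta}\chi u\|_{L^2}\leq Ce^{-c\lambda}$. Letting $\lambda\to\infty$, we find $\chi u=0$ on $\{\beta>-c\}$.
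\end{proof}

We next combine the two cases. A timelike hypersurface can be made strongly pseudoconvex over a compact null set of times by a perturbation that is small in $\mathcal C^1$.

\begin{prop}\label{p2}
Let $q\in\cA$, let $u$ satisfy \eqref{loc}, and let $x_0\in\Omega'$. Assume that $\supp u$ does not meet $(a,b)\times\{x_0\}$. Then $u$ vanishes on
\[\{(t,x)\in(a,b)\times\Omega':\ d_{\Omega'}(x,x_0)<\min(t-a,b-t)\},\]
where $d_{\Omega'}$ is the intrinsic distance of $\Omega'$.
\end{prop}

\begin{proof}
Let $B\subset\Omega'$ be a compact geodesic ball with center $y$ and radius $\ell$, so small that $\varrho=\dist(\cdot,y)$ is smooth on $B\setminus\{y\}$. Let $(a',b')\subset(a,b)$ and assume that $\supp u$ does not meet $(a',b')\times\{y\}$. We claim that
\begin{equation}\label{step}
\varrho(x_1)<\min(\ell,\,t_1-a',\,b'-t_1)\quad\Longrightarrow\quad(t_1,x_1)\notin\supp u .
\end{equation}

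Choose $\eta,R>0$ with $\varrho(x_1)+\eta<R<\min(\ell,t_1-a',b'-t_1)$, and put $J=[t_1-R,t_1+R]$. The function $f_0(t)=R-((t-t_1)^2+\eta^2)^{1/2}$ satisfies the conditions
\begin{equation}\label{f}
|f'|<1\ \text{ and }\ f<\ell\ \text{ on }J,\qquad f<0\ \text{ on }\pd J,\qquad f(t_1)>\varrho(x_1),
\end{equation}
which are open in $\mathcal C^1(J)$. By compactness there is $\delta>0$ such that $\supp u$ does not meet $J\times\{\varrho<\delta\}$. Let $C_0$ bound the norm of the Hessian of $\varrho$ on $\{\delta\leq\varrho\leq\ell\}$.

The set $Z$ of non-regular times in $J$ is compact and has measure zero. So there are smooth functions $\chi\geq0$, equal to $1$ on $Z$, with arbitrarily small integral over $J$. Set
\[f(t)=f_0(t)+\Big(C_0+1+\max_J|f_0''|\Big)\int_{t_1}^t\int_{t_1}^s\chi(\tau)\,d\tau\,ds .\]
If $\int_J\chi$ is small enough, $f$ satisfies \eqref{f}. In addition $f''>C_0$ on $Z$.

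Suppose that $(t_1,x_1)\in\supp u$. Then $\phi(t,x)=f(t)-\varrho(x)$ has a positive maximum on $\supp u\cap(J\times B)$, at some point $z_*=(t_*,x_*)$. By \eqref{f}, $t_*$ is interior to $J$ and $\delta\leq\varrho(x_*)<\ell$. Thus $u=0$ on $\{\phi>\phi(z_*)\}$ near $z_*$, and $|\pd_t\phi|<1=|\nabla_x\phi|$ there. If $t_*\notin Z$, case (a) of Lemma \ref{l1} applies. If $t_*\in Z$, case (b) applies, because $h''(t_*)\geq f''(t_*)-C_0>0$. Either way $z_*\notin\supp u$, a contradiction. This proves \eqref{step}.

Now let $d_{\Omega'}(x,x_0)<L<\min(t-a,b-t)$. Subdivide a curve of length less than $L$ joining $x_0$ to $x$ in $\Omega'$. This gives points $y_0=x_0,y_1,\dots,y_m=x$, each interior to a ball as above centered at the previous one. The sums $L_k=\sum_{j=1}^k\dist(y_{j-1},y_j)$ are less than $L$. By \eqref{step} and induction on $k$, $\supp u$ does not meet $(a+L_k,b-L_k)\times\{y_k\}$. For $k=m$ we obtain $(t,x)\notin\supp u$.
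\end{proof}

\begin{rem}\label{r1}
If $n=1$, the condition $|\pd_t\phi|<|\pd_x\phi|$ forces $h'(t_0)\neq0$, so case (b) of Lemma \ref{l1} always applies. Proposition \ref{p2} then holds for all $q\in\cP$. As this is the only place where $q_2\in\cA$ is used, Theorems \ref{thm1} and \ref{thm2} hold for all $q_2\in\cP$ when $n=1$.
\end{rem}

\subsection{Triangular operators}\label{tri}
Let $\omega\subset\Omega$ be open, and let $\psi:\omega\to\R$ be a continuous function whose level sets have measure zero. We set
\[H=L^2(\omega),\qquad H_r=L^2(\omega\cap\{\psi>r\}),\quad r\in\R,\]
and view these as subspaces of $L^2(\Omega)$ through extension by zero. A bounded operator on $H$ is called \emph{triangular} if it maps each $H_r$ into itself. We write $K^\tr$ for the transpose of $K$ with respect to the bilinear form $\int_\omega gh\,dx$.

\begin{lem}\label{l2}
Let $K$ be a compact triangular operator on $H$.
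\begin{enumerate}
\item[(i)] $I+K$ is invertible and its inverse is triangular.
\item[(ii)] If $K^\tr$ is also triangular, then $K=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a partition $-\infty=r_0<r_1<\dots<r_m=+\infty$, let $E_j$ be the multiplication by the indicator function of $\{r_{j-1}<\psi\leq r_j\}$. The function $r\mapsto|\{\psi\leq r\}|$ is continuous and bounded. We can therefore make the measures of all these sets as small as we like, and also include a prescribed number $r$ among the $r_j$. Since $K$ is compact, $\max_j\norm{E_jK}$ is then as small as we like. So is the norm of $K_0=\sum_jE_jKE_j$. Triangularity gives $K-K_0=\sum_{i>j}E_iKE_j$.

For (i), take $\norm{K_0}<1$ and put $L=(I+K_0)^{-1}(K-K_0)$. Then $L^m=0$ and $I+K=(I+K_0)(I+L)$. Hence $I+K$ has the inverse $\sum_{k<m}(-L)^k(I+K_0)^{-1}$, which preserves $H_r$.

In case (ii) we also have $E_iKE_j=0$ for $i>j$. Thus $K=K_0$ for every partition, and $K=0$.
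\end{proof}

The next proposition is the main step. It holds for arbitrary singular potentials.

\begin{prop}\label{p3}
Let $q_1,q_2\in\cP$. Assume that
\begin{equation}\label{hyp}
W(t)(0,g)\in H_r\times H_r\qquad\text{for all }t\in(0,T),\ r\in\R,\ g\in H_r .
\end{equation}
Then $u_1=u_2$ in $(0,T)\times\omega$ for every matched pair, and $q_1=q_2$ in $(0,T)\times\omega$.
\end{prop}

\begin{proof}
For $g\in H$ write $W(t)(0,g)=(A(t)g,B(t)g)$. The union of the $H_r$ is dense in $H$, so \eqref{hyp} shows that $A=A(t)$ and $B=B(t)$ are triangular operators on $H$. Since $W(t)-I$ is compact, so are $A$ and $B-I$. By Lemma \ref{l2}(i), $B$ has a triangular inverse.

\emph{Step 1: $A=0$.} For $g,h\in H$,
\[0=\sigma\big((0,g),(0,h)\big)=\sigma\big((Ag,Bg),(Ah,Bh)\big)=\int_\omega(Ag\,Bh-Bg\,Ah)\,dx.\]
Replacing $g,h$ by $B^{-1}g,B^{-1}h$, we see that $AB^{-1}$ equals its transpose. It is also compact and triangular. By Lemma \ref{l2}(ii), $A(t)=0$ for every $t\in(0,T)$.

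\emph{Step 2: $B=I$.} Fix $t\in(0,T)$ and $g\in\mathcal C_0^\infty(\omega)$. As $\eps\downarrow0$,
\begin{equation}\label{der}
U_{q_1}(t,t+\eps)(0,g)=(0,g)-\eps(g,0)+o(\eps)\quad\text{in }\cE .
\end{equation}
For the zero potential this holds because $(0,g)$ is in the domain of the generator. In general, let $u$ be the solution for $q_1$ with state $(0,g)$ at time $t+\eps$. By \eqref{duh} and Gronwall's lemma, $\norm{u(\tau)}_{H^1}=O(\eps)$ on $[t,t+\eps]$. The integral in \eqref{duh} is therefore $O(\eps)\int_t^{t+\eps}\norm{q_1(\tau)}_{L^p}d\tau=o(\eps)$, which proves \eqref{der}.

Write $W(t)(g,0)=(g_0,g_1)$. Since $W(t+\eps)=U_{q_2}(t+\eps,t)W(t)U_{q_1}(t,t+\eps)$, Step 1 and \eqref{der} give
\[\big(0,B(t+\eps)g\big)=U_{q_2}(t+\eps,t)\big[(0,B(t)g)-\eps(g_0,g_1)\big]+o(\eps).\]
In $L^2(\Omega)$, the first component of the right hand side is $\eps(B(t)g-g_0)+o(\eps)$. Hence $g_0=Bg$. For $h\in H$ it follows that
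\[\int_\omega gh\,dx=\sigma\big((g,0),(0,h)\big)=\sigma\big((Bg,g_1),(0,Bh)\big)=\int_\omega Bg\,Bh\,dx .\]
By density, $B^\tr=B^{-1}$, and this operator is triangular. Lemma \ref{l2}(ii), applied to $B-I$, gives $B=I$.

\emph{Step 3: conclusion.} We now have $W(t)(0,g)=(0,g)$ for $g\in H$. Let $(u_1,u_2)$ be a matched pair, and let $\Psi$ be the state of $u_1$ at time $t$. Then
\[\int_\omega u_2(t)g\,dx=\sigma\big(W(t)\Psi,W(t)(0,g)\big)=\sigma\big(\Psi,(0,g)\big)=\int_\omega u_1(t)g\,dx .\]
So $u_1=u_2$ in $(0,T)\times\omega$. Subtracting the two equations gives $(q_1-q_2)u_1=0$ there. Apply this to a countable dense set of initial states, and recall that $U_{q_1}(t,0)$ is onto. For almost every $t$ we obtain $(q_1-q_2)(t)f=0$ in $\omega$ for all $f\in H^1_0(\Omega)$. Thus $q_1=q_2$ in $(0,T)\times\omega$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm1}}
Given $t_0\in(0,T)$ and $g\in L^2(\Omega)$, the \emph{pair generated by $(t_0,g)$} is the matched pair for which $u_1$ has the state $(0,g)$ at time $t_0$. The state of $u_2$ at that time is $W(t_0)(0,g)$. States depend continuously on $t$. Hence, if a solution vanishes on an open set, its state at each time vanishes on the corresponding section of that set.

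\emph{Step 1: matched pairs agree on a cylinder.} Since $T<\Diam(\Omega)$, there is $x_0\in\Omega$ such that, with $\rho=d(\cdot,x_0)$, the open set $\omega=\{\rho>T\}$ is nonempty. We check \eqref{hyp} for this $\omega$ and $\psi=\rho$.

Let $r>T$ and $g\in H_r$, and let $(u_1,u_2)$ be generated by $(t_0,g)$. By Proposition \ref{p1}(iii), $u_1$ vanishes on the double cone
\begin{equation}\label{cone}
D_r=\{(t,x)\in\R\times\Omega:\ \rho(x)+|t-t_0|<r\}.
\end{equation}
By \eqref{out}, the state of $u_2$ vanishes on $\{\rho<r-t_0\}$ at time $0$, and on $\{\rho<r-T+t_0\}$ at time $T$. Apply Proposition \ref{p1}(iii) to $u_2$ from each of these two times. We find that $(t,x_0)\notin\supp u_2$ for
\[t\in(t_0-r,\ r-t_0)\cup(2T-r-t_0,\ t_0+r).\]
These intervals overlap because $r>T$, and their union is $(t_0-r,t_0+r)$. Proposition \ref{p2} therefore gives $u_2=0$ on $D_r$. In particular $W(t_0)(0,g)$ vanishes on $\{\rho<r\}$, so it belongs to $H_r\times H_r$.

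For $r\leq T$ we have $H_r=H$, which is the closure of $\bigcup_{s>T}H_s$. So \eqref{hyp} holds for all $r$. By Proposition \ref{p3} and \eqref{out},
\begin{equation}\label{win}
u_1=u_2\ \text{ in }\R\times\omega\quad\text{for every matched pair.}
\end{equation}

\emph{Step 2: from the cylinder to the whole domain.} Fix $x_1\in\omega$ and now let $\rho=d(\cdot,x_1)$. We use Subsection \ref{tri} with $\Omega$ in place of $\omega$ and $\psi=\rho$. For $r\leq0$ there is nothing to check in \eqref{hyp}. Let $r>0$ and $g\in H_r$, and let $(u_1,u_2)$ be generated by $(t_0,g)$. Again $u_1$ vanishes on the set \eqref{cone}. By \eqref{win}, $\supp u_2$ does not meet $(t_0-r,t_0+r)\times\{x_1\}$. Proposition \ref{p2} gives $u_2=0$ on $D_r$, and \eqref{hyp} follows. By Proposition \ref{p3}, $q_1=q_2$ in $Q$.\qed

\section{Proof of Theorem \ref{thm2}}

Fix $x_0\in\Gamma$ and let $\rho=d(\cdot,x_0)$. By Proposition \ref{p3}, it suffices to prove \eqref{hyp} for $\omega=\Omega$, $\psi=\rho$ and $r>0$. Let $g\in H_r$, and let $(u_1,u_2)$ be generated by $(t_0,g)$. Then $u_1$ vanishes on the set $D_r$ of \eqref{cone}, and we have to show that $u_2$ does too.

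Let $0<\eps<r/4$. Choose an open geodesic ball $B\subset M$, with center $x_0$ and radius less than $\eps$, such that $B\cap\pd\Omega\subset\Gamma$ and $\rho<\eps$ on $B\cap\Omega$. In $\R\times B$ consider the distribution
\[F=(\Box+q_2)\tilde u_2-(\Box+q_1)\tilde u_1 .\]
It vanishes for $0<t<T$ because the Neumann data agree. It vanishes for $t<0$ and for $t>T$ by \eqref{out}. For $\varphi\in\mathcal C_0^\infty(B)$, formula \eqref{neu} shows that the distribution $t\mapsto\langle F(t),\varphi\rangle$ is the derivative of a continuous function. That function is locally constant outside $\{0,T\}$, hence constant. So $F=0$ in $\R\times B$.

Put $J=(t_0-r+\eps,t_0+r-\eps)$ and $\Omega'=\Omega\cup B$. Since $\tilde u_1=0$ in $J\times B$, the function $\tilde u_2$ satisfies \eqref{loc} in $J\times\Omega'$ with $q=q_2$. The boundary is Lipschitz, so there is a point $y\in B\setminus\overline\Omega$, and $\supp\tilde u_2$ does not meet $J\times\{y\}$. Passing through a point of $B\cap\Omega$, we see that $d_{\Omega'}(x,y)\leq\rho(x)+3\eps$ for $x\in\Omega$. Proposition \ref{p2} gives $u_2=0$ on $D_{r-4\eps}$. Letting $\eps\to0$ completes the proof.\qed

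\section{Proof of Theorem \ref{thm3}}

We treat the two sets of data together, and write $q\sim q'$ when $q$ and $q'$ have the same data. By Proposition \ref{p1}(iv) and \eqref{neu}, this relation passes to weak limits: if $q_k\rightharpoonup q$, $q_k'\rightharpoonup q'$ and $q_k\sim q_k'$, then $q\sim q'$.

The space $\cP$ is separable and reflexive. Let $(\varphi_j)_{j\geq1}$ be dense in the unit ball of its dual, and set
\[\delta(q,q')=\sum_{j\geq1}2^{-j}|\langle\varphi_j,q-q'\rangle| .\]
Then $\delta(q,q')>0$ if $q\neq q'$, and $\delta$ is continuous along weakly convergent sequences. The set of potentials which are not determined by their data is the union over $m\geq1$ of
\[F_m=\{q\in\cP:\ \text{there is }q'\sim q\text{ with }\norm{q'}_\cP\leq m\text{ and }\delta(q,q')\geq1/m\}.\]

Each $F_m$ is closed. Indeed, let $q_k\in F_m$ converge to $q$, and let $q_k'$ be associated with $q_k$. A subsequence of $(q_k')$ converges weakly to some $q'$, and $q'\sim q$, $\norm{q'}_\cP\leq m$, $\delta(q,q')\geq1/m$.

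By Theorem \ref{thm1}, or by Theorem \ref{thm2}, no $F_m$ meets $\cA$. The complement of $\bigcup_mF_m$ is thus a $G_\delta$ set containing the dense set $\cA$.\qed

\section{Proof of Theorem \ref{thm4}}

Let $\omega=\{x\in\Omega:\dist(x,\pd\Omega)>T\}$. We show that $W(t)$ does not enlarge the support of a velocity carried by $\omega$. Only case (b) of Lemma \ref{l1} is used.

\begin{lem}\label{l3}
Let $\cU_{q_1}=\cU_{q_2}$, $t_0\in(0,T)$, $x_0\in\omega$ and $0<\delta<\dist(x_0,\pd\Omega)-T$. If $g\in L^2(\Omega)$ is supported in $\{|x-x_0|\leq\delta\}$, then $W(t_0)(0,g)$ is supported in $\{|x-x_0|\leq2\sqrt{\delta^2+\delta T}\}$.
\end{lem}

\begin{proof}
Let $\varrho=|x-x_0|$, and let $(u_1,u_2)$ be generated by $(t_0,g)$. Proposition \ref{p1}(iii), with $\rho=-\varrho$, shows that $\varrho\leq\delta+|t-t_0|$ on $\supp u_1$. By \eqref{out} and the same proposition,
\begin{equation}\label{su}
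\varrho\leq\delta+\min\big(t_0+|t|,\ T-t_0+|t-T|\big)\quad\text{on }\supp u_2 .
\end{equation}
In particular $\varrho\leq\delta+T$ on $S=\supp u_2\cap\{0\leq t\leq T\}$, so $S$ is a compact subset of $[0,T]\times\Omega$. Set
\[\phi(t,x)=(\varrho+\delta)^2-(t-t_0)^2,\qquad c=4\delta^2+4\delta T.\]
By \eqref{su}, $\phi\leq c$ at the points of $S$ with $t=0$ or $t=T$. Also $\phi<c$ where $\varrho=0$.

Suppose that the maximum of $\phi$ on $S$ exceeds $c$. It is attained at a point $z_*=(t_*,x_*)$ with $0<t_*<T$ and $x_*\neq x_0$. Since $\phi(z_*)>0$, we have $|t_*-t_0|<\varrho(x_*)+\delta$, that is, $|\pd_t\phi|<|\nabla_x\phi|$ at $z_*$. Along a line with unit speed, $\ddot\varrho=(1-\dot\varrho^2)/\varrho$. The function $h$ of Lemma \ref{l1} therefore satisfies
\[h'=2(\varrho+\delta)\dot\varrho-2(t-t_0),\qquad h''=\frac{2\delta}{\varrho}\,(1-\dot\varrho^2).\]
If $h'(t_*)=0$, then $|\dot\varrho|<1$ at $t_*$, and so $h''(t_*)>0$. Lemma \ref{l1}(b) gives $z_*\notin\supp u_2$, a contradiction. Hence $\phi\leq c$ on $S$. At $t=t_0$ this gives $\varrho\leq\sqrt c$.
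\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{thm4}.} Let $g\in L^2(\Omega)$ have compact support in $\omega$. For small $\delta$, split $g$ into finitely many pieces, each supported in a ball of radius $\delta$ centered at a point of $\supp g$. Apply Lemma \ref{l3} to each piece and let $\delta\to0$. This shows that $W(t_0)(0,g)$ is supported in $\supp g$.

Let $\psi$ be the first coordinate function. Functions with compact support in $\omega\cap\{\psi>r\}$ are dense in $H_r$, so \eqref{hyp} holds. Proposition \ref{p3} gives $q_1=q_2$ in $(0,T)\times\omega$.\qed

\end{document}
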